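\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Moment Infinitely Divisible Operators]{Moment Infinitely Divisible Operators and the Subnormal Powers of a Weighted Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a Hilbert space contraction $T$ {\it moment infinitely divisible} (MID) if the sequence $\big((T^{*n}T^n)^t\big)_n$ is completely monotone for every $t>0$. Benhida, Curto and Exner proved that a contractive weighted shift $W_\alpha$ is MID exactly when $\alpha$ is log completely alternating. We extend their theorem to all contractions: $T$ is MID if and only if the operators $T^{*n}T^n$ commute and satisfy the corresponding inequalities. We also determine all sets of the form $\{t\ge 0: W_{\alpha^t} \text{ is subnormal}\}$. They are precisely the closed additive subsemigroups of $[0,\infty)$ containing $0$, and every MID shift is a norm limit of shifts realizing any prescribed one. It follows that every closed semigroup containing $1$ is the set of admissible convolution powers of a probability distribution on the nonnegative integers.
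\end{abstract}

\maketitle

\section{Introduction}

All operators in this paper are bounded and act on a complex Hilbert space. For a sequence $\varphi$ of real numbers or self-adjoint operators, put $(\nabla\varphi)(n):=\varphi(n)-\varphi(n+1)$. The sequence is {\it completely monotone} if $\nabla^k\varphi\ge0$ for all $k\ge0$, and {\it completely alternating} if $\nabla^k\varphi\le 0$ for all $k\ge1$. It is {\it log completely alternating} if $\ln\varphi$ is completely alternating. The {\it moments} of an operator $T$ are
$$\Gamma_n:=T^{*n}T^n, \qquad n\ge 0.$$
By Agler's theorem \cite{Ag}, a contraction is subnormal (has a normal extension) if and only if its moments form a completely monotone sequence.

A bounded sequence $\alpha=(\alpha_n)_{n\ge0}$ of positive numbers determines the weighted shift $W_\alpha e_n:=\alpha_ne_{n+1}$ on $\ell^2$, with scalar moments $\gamma_0:=1$ and $\gamma_n:=\alpha_0^2\cdots\alpha_{n-1}^2$. Berger's theorem \cite[III.8.16]{Con} says that $W_\alpha$ is subnormal if and only if $\gamma_n=\int u^n\,d\mu(u)$ for a compactly supported probability measure $\mu$ on $[0,\infty)$, the {\it Berger measure}. In that case $\alpha$ is nondecreasing. Write $\alpha^t:=(\alpha_n^t)$. Our starting point is the following result of Benhida, Curto and Exner, which rests on a Schoenberg-type theorem for sequences \cite[Ch.~4, Prop.~6.10]{BCR}.

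\begin{theorem}[{\cite[Theorem 3.1]{BCE1}}]\label{BCE}
Let $W_\alpha$ be a contractive weighted shift. The shifts $W_{\alpha^t}$, $t>0$, are all subnormal if and only if $\alpha$ is log completely alternating.
\end{theorem}

Such shifts are called moment infinitely divisible. The same authors later gave equivalent conditions in terms of $\ln\gamma$ and of conditionally positive definite Hankel matrices \cite{BCE2,BCE3}. Those characterizations still concern scalar shifts and the whole half-line of exponents. We remove both restrictions.

\begin{definition}
The {\it exponent set} of a contraction $T$ is
$$E(T):=\{0\}\cup\{t>0: (\Gamma_n^t)_{n\ge0}\text{ is completely monotone}\}.$$
We call $T$ {\it moment infinitely divisible} (MID) if $E(T)=[0,\infty)$.
\end{definition}

If $T=W_\alpha$, then $\Gamma_n^t=W_{\alpha^t}^{*n}W_{\alpha^t}^n$. Hence
$$E(W_\alpha)=\{t\ge0: W_{\alpha^t}\text{ is subnormal}\},$$
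and the two meanings of MID agree. This last set is unchanged when $\alpha$ is multiplied by a positive constant, and we use the notation for non-contractive shifts as well.

An operator whose moments commute is called {\it half-centered} \cite{Gi}. Weighted shifts are half-centered, but subnormal operators in general are not. Our first result (Theorem \ref{main1}) is that an MID contraction is automatically half-centered, and that Theorem \ref{BCE} holds for all contractions once commutativity is included in the criterion. The logarithmic inequalities alone do not suffice (Example \ref{example}). A different test, using the scalar powers $\langle\Gamma_nh,h\rangle^t$ in place of $\langle\Gamma_n^th,h\rangle$, is studied by Aouichaoui, Stochel and Stochel \cite{ASS}.

Our second result concerns shifts that fail the test of Theorem \ref{BCE}. In \cite[Section 4]{BCE1} it is asked what the set of good exponents can then be, and whether it is connected.

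\begin{definition}
By a {\it closed semigroup} we mean a closed subset of $[0,\infty)$ that contains $0$ and is closed under addition.
\end{definition}

Products and pointwise limits of completely monotone scalar sequences are completely monotone, so $E(W_\alpha)$ is a closed semigroup. We prove that there is no other restriction (Theorem \ref{main2}).

The closest earlier results that we know give particular examples. Baslingker and Dan exhibit a completely monotone sequence whose completely monotone powers are just the integer ones \cite{BD2}. They also construct finite matrices whose positive Schur powers fill arbitrarily many disjoint intervals \cite{BD1}. For convolution powers, Letac, Malouche and Maurer \cite{LMM} obtain finite unions of intervals, and general properties of the semigroup of exponents are studied by Albeverio, Gottschalk and Wu \cite{AGW}. Section \ref{conv} gives the complete list of possibilities for convolution powers and for infinite Hankel matrices.

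\section{Some Auxiliary Results}

The first three propositions lead to Theorem \ref{main1}. They concern functions that are monotone in Olson's spectral order \cite{Ol}, in which positive operators are compared through all of their powers. Let $\Pi:=\{z:\operatorname{Re}z>0\}$.

\begin{proposition}\label{deriv}
Let $A\ge0$ and $D=D^*$. If $L_k:=\sum_{j=0}^{k-1}A^jDA^{k-1-j}\ge0$ for every $k\ge1$, then $AD=DA$.
\end{proposition}

\begin{proof}
Fix $a\ge0$, and let $Q_0$ be the spectral projection of $A$ for $[0,a]$. Let $Q$ be the spectral projection for a Borel subset of an interval $[b,b']$, where $b>a$ and $ab'<b^2$. Since $L_k\ge0$, the Cauchy--Schwarz inequality gives
$$\|QL_kQ_0\|\le\|QL_kQ\|^{1/2}\|Q_0L_kQ_0\|^{1/2}\le k\|D\|(ab')^{(k-1)/2}.$$
Multiply the identity $A^kD=DA^k+AL_k-L_kA$ by $Q$ on the left and by $Q_0$ on the right. We obtain
$$b^k\|QDQ_0\|\le\|A^kQDQ_0\|\le a^k\|D\|+2k\|A\|\|D\|(ab')^{(k-1)/2}.$$
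Dividing by $b^k$ and letting $k\to\infty$ shows that $QDQ_0=0$. Countably many such intervals cover $(a,\infty)$, so $(I-Q_0)DQ_0=0$. Taking adjoints, we see that $D$ commutes with $Q_0$. As $a$ was arbitrary, $D$ commutes with $A$.
\end{proof}

For analytic Hermitian matrix functions, the step from $[A,A']=0$ to commutativity in the next proof is due to Goff \cite{Go}.

\begin{proposition}\label{commute}
Let $A$ be a holomorphic operator function on $\Pi$ with $A(s)\ge0$ for $s>0$. If $s\mapsto A(s)^k$ is nonincreasing on $(0,\infty)$ for every integer $k\ge1$, then the values $A(s)$, $s>0$, commute.
\end{proposition}

\begin{proof}
Differentiating $A(s)^k$ and applying Proposition \ref{deriv} with $D=-A'(s)$, we get $[A,A']=0$ on $(0,\infty)$. Suppose that $[A,A^{(n)}]=0$ there for some $n\ge1$. Then
$$Y:=[A,A^{(n+1)}]=-[A',A^{(n)}]$$
commutes with $A$, because $A'$ and $A^{(n)}$ do. Therefore $e^{iuA}A^{(n+1)}e^{-iuA}=A^{(n+1)}+iuY$ for real $u$. The left side is bounded in $u$, so $Y=0$. By induction, $A(s)$ commutes with all derivatives of $A$ at $s$. Thus the holomorphic function $z\mapsto[A(s),A(z)]$ vanishes identically.
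\end{proof}

Let $T$ be a contraction and $0<t\in E(T)$. By the operator version of Hausdorff's moment theorem \cite{SzN}, $\Gamma_n^t=\int_{[0,1]}u^n\,dF_t(u)$ for a positive operator-valued measure $F_t$ of total mass $I$. The function
\begin{equation}\label{Bt}
B_t(z):=\int_{(0,1]}u^z\,dF_t(u)
\end{equation}
is holomorphic on $\Pi$, has norm at most $1$, and satisfies $B_t(n)=\Gamma_n^t$ for $n\ge1$. On $(0,\infty)$ it is positive and nonincreasing. We will use the following consequence of the Blaschke condition.
\begin{itemize}
\item[(U)] A bounded holomorphic function on $\Pi$ that vanishes at the positive integers is identically zero.
\end{itemize}

\begin{proposition}\label{interp}
Suppose that $E(T)$ contains positive numbers $t_j\to0$. Then there is a holomorphic operator function $A$ on $\Pi$, positive on $(0,\infty)$, such that $A(n)=\Gamma_n$ for $n\ge1$ and $A(s)^\tau=B_\tau(s)$ whenever $s>0$ and $0<\tau\in E(T)$.
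\end{proposition}

\begin{proof}
For any $\tau>0$, put $k_j(\tau):=\lceil\tau/t_j\rceil$ and $f_j:=B_{t_j}^{k_j(\tau)}$. Then $\|f_j\|\le1$ on $\Pi$, and $f_j(n)=\Gamma_n^{t_jk_j(\tau)}\to\Gamma_n^\tau$ in norm for each $n\ge1$.

We claim that $(f_j(z_0))$ converges in norm for each $z_0\in\Pi$; this is a Vitali-type argument, as in \cite{AN}. Otherwise there are indices $j_i,j_i'\to\infty$ and unit vectors $\xi_i,\eta_i$ such that the functions $\langle(f_{j_i}-f_{j_i'})(z)\xi_i,\eta_i\rangle$ stay away from zero at $z_0$. By Montel's theorem a subsequence has a nonzero bounded holomorphic limit. That limit vanishes at the positive integers, contradicting (U).

So $A_\tau:=\lim f_j$ is bounded and holomorphic, and $A_\tau(n)=\Gamma_n^\tau$. Put $A:=A_1$. The map $(X,p)\mapsto X^p$ is jointly norm continuous for $0\le X\le I$ and $p>0$. Hence, for $s>0$,
$$A_\tau(s)=\lim_j\big(B_{t_j}(s)^{k_j(1)}\big)^{k_j(\tau)/k_j(1)}=A(s)^\tau.$$
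If $\tau\in E(T)$, then $A_\tau=B_\tau$ by (U).
\end{proof}

The remaining propositions lead to Theorem \ref{main2}. From now on a {\it series} is a real power series in finitely many variables that converges near the origin. We write $[x^n]f$ for a coefficient of $f$, and $f\succeq0$ if all coefficients are nonnegative. The series $|f|$ is obtained by taking absolute values of the coefficients, and $\|f\|$ is the sum of these absolute values. For a series $g$, let
$$P(g):=\{t\in\mathbb R: e^{tg}\succeq0\}.$$
Three facts are immediate.
\begin{itemize}
\item[(P1)] $P(g)$ is closed, contains $0$, and is closed under addition.
\item[(P2)] The signs of the coefficients of $e^{tg}$ do not change if we add a constant to $g$, or replace $g(x)$ by $g(rx)$ with $r>0$. In particular we may make $\|g\|$ as small as we please without changing $P(g)$.
\item[(P3)] If $g_1$ and $g_2$ involve disjoint sets of variables, then $P(g_1+g_2)=P(g_1)\cap P(g_2)$.
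\end{itemize}

The next result is the key step. For a single exponent $s$ one could simply take $G=g$ and $b=e^{-sg}$. To handle a compact set of exponents at once, we use the typical-set argument familiar from hypothesis testing.

\begin{proposition}\label{separate}
Let $g$ be a series, $M\subseteq P(g)$ a nonempty compact set, and $\tau\in P(g)$. Assume that $\tau-s\notin P(g)$ for every $s\in M$. Then there are series $G$ and $b$ such that $P(G)=P(g)$, $be^{sG}\succeq0$ for all $s\in M$, and $be^{\tau G}\not\succeq0$.
\end{proposition}

\begin{proof}
Let $g$ have $d$ variables. By (P2) we may assume that $\|g\|<\infty$ and $g(1,\dots,1)=0$. Put $p_t(n):=[x^n]e^{tg}$ for $n\in\mathbb N_0^d$, and extend $p_t$ by zero to $\mathbb Z^d$. The map $t\mapsto p_t$ is continuous from $\mathbb R$ to $\ell^1(\mathbb Z^d)$, with $p_s*p_t=p_{s+t}$ and $p_0=\delta_0$. For $t\in P(g)$, $p_t$ is a probability distribution.

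Given $r\in M$, choose $m$ with $p_{\tau-r}(m)=-3c<0$, and define the bounded function $\varphi(n):=p_{-r}(m-n)/c$. Then
$$\sum_np_s(n)\varphi(n+z)=p_{s-r}(m-z)/c,\qquad s\in\mathbb R,\ z\in\mathbb Z^d.$$
This equals $-3$ for $s=\tau$ and $z=0$. It is at least $-1$ for all $z$ when $s$ is so close to $r$ that $\|p_{s-r}-\delta_0\|_1\le c$. By compactness there are functions $\varphi_1,\dots,\varphi_J$, bounded in modulus by some $C$, with these properties:
\begin{itemize}
\item[(a)] $\sum_np_\tau(n)\varphi_j(n)=-3$ for every $j$;
\item[(b)] for each $s\in M$ there is a $j$ such that $\sum_np_s(n)\varphi_j(n+z)\ge-1$ for all $z\in\mathbb Z^d$.
\end{itemize}

Fix an integer $N>4JC^2$. Let $\nu_t$ be the $N$-fold product of $p_t$ on $(\mathbb Z^d)^N=\mathbb Z^{dN}$, and let
$$\Omega:=\Big\{(n_1,\dots,n_N):\ \frac1N\sum_{i=1}^N\varphi_j(n_i)\le-2\ \text{ for } j=1,\dots,J\Big\}.$$
An average of $N$ independent random variables bounded by $C$ has variance at most $C^2/N$. So (a) and Chebyshev's inequality give $\nu_\tau(\Omega)\ge1-JC^2/N>3/4$. Choose a finite set $\Omega_0\subseteq\Omega$ with $\nu_\tau(\Omega_0)>3/4$. For $s\in M$ and $z=(z_1,\dots,z_N)$, take $j$ as in (b). Under $\nu_s$ the variables $\varphi_j(n_i+z_i)$ are independent and have means at least $-1$. Chebyshev's inequality now gives
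\begin{equation}\label{small}
\nu_s(\Omega_0-z)\le C^2/N<1/4,\qquad s\in M,\ z\in\mathbb Z^{dN}.
\end{equation}

Order $\mathbb Z^{dN}$ coordinatewise. Since $\{\nu_s:s\in M\}$ is compact in $\ell^1$, there is $K\in\mathbb N_0^{dN}$ such that $n\le K$ for all $n\in\Omega_0$, and $\nu_s(\{n: n\le K\})\ge1/2$ for all $s\in M$. Take $N$ disjoint copies $x^{(1)},\dots,x^{(N)}$ of the variables of $g$, list them as $X=(X_1,\dots,X_{dN})$, and set
$$G:=\sum_{i=1}^Ng(x^{(i)}),\qquad b:=\prod_{l=1}^{dN}\frac1{1-X_l}-2\sum_{n\in\Omega_0}X^{2K-n}.$$
Then $P(G)=P(g)$ by (P3), and $e^{tG}=\sum_n\nu_t(n)X^n$. Every monomial has the form $X^{2K-z}$ with $z\in\mathbb Z^{dN}$, $z\le2K$, and
\begin{equation}\label{coef}
[X^{2K-z}]\,be^{tG}=\nu_t(\{n:n\le2K-z\})-2\nu_t(\Omega_0-z).
\end{equation}
For $t=\tau$ and $z=0$ this is negative. Now let $t\in M$. If $\nu_t(\Omega_0-z)=0$, then \eqref{coef} is nonnegative. Otherwise $n-z\ge0$ for some $n\in\Omega_0$, so $z\le K$ and $2K-z\ge K$. The first term of \eqref{coef} is then at least $1/2$, and \eqref{small} shows that \eqref{coef} is again nonnegative.
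\end{proof}

One more variable allows us to absorb $b$ into the exponential.

\begin{proposition}\label{absorb}
Let $G$ and $b$ be series, $R>0$ and $M\subseteq P(G)\cap(0,R]$. Suppose that $be^{sG}\succeq0$ for $s\in M$, and that $be^{\tau G}\not\succeq0$ for some $\tau>0$. If $y$ is a new variable, then
$$H:=G+yb+\sum_{l\ge2}R^{l-1}y^l|b|^l$$
is a series with $M\subseteq P(H)$ and $\tau\notin P(H)$.
\end{proposition}

\begin{proof}
Convergence near the origin is clear. The coefficient of $y$ in $e^{\tau H}$ is $\tau be^{\tau G}$, so $\tau\notin P(H)$. Using $u-\ln(1+u)=\sum_{l\ge2}(-u)^l/l$ with $u=syb$, we may write
$$e^{sH}=\big(e^{sG}+sy\,be^{sG}\big)\exp\Big(\sum_{l\ge2}y^l\Big(sR^{l-1}|b|^l+\frac{(-s)^l}{l}\,b^l\Big)\Big).$$
For $s\in M$ the first factor is $\succeq0$ by hypothesis. So is the second, because $s^l\le sR^{l-1}$ and $|b|^l\pm b^l\succeq0$.
\end{proof}

\begin{proposition}\label{exclude}
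Let $S$ be a closed semigroup and $\tau\in(0,\infty)\setminus S$. There is a series $h$ in one variable with $S\subseteq P(h)$ and $\tau\notin P(h)$.
\end{proposition}

\begin{proof}
Put $c:=\tau+1$. Replacing $S$ by the closed semigroup $S\cup[c,\infty)$, we may assume that $[c,\infty)\subseteq S$. A closed semigroup with arbitrarily small positive elements is all of $[0,\infty)$, so $S$ has a least positive element $s_0$. The compact set $M:=S\cap[s_0,2c]$ contains $[c,2c]$, and hence every nonzero element of $S$ is a finite sum of elements of $M$.

Call a real number $\sigma$ {\it excluded} if there is a series $g$, in any number of variables, with $S\subseteq P(g)$ and $\sigma\notin P(g)$. We show by induction on $k\ge0$ that every $\sigma\notin S$ with $\sigma<ks_0$ is excluded. For $k=0$ use $g=x$, for which $P(g)=[0,\infty)$.

Assume the assertion for $k$, and let $\sigma\notin S$ with $0<\sigma<(k+1)s_0$. The compact set $\sigma-M$ lies in $(-\infty,ks_0)$, and it misses $S$ because $S$ is a semigroup. So each of its points is excluded. By (P1), compactness and (P3), there is a single series $g$ with
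$$S\subseteq P(g),\qquad P(g)\cap(\sigma-M)=\emptyset.$$
If $\sigma\notin P(g)$, then $\sigma$ is excluded. If $\sigma\in P(g)$, then Proposition \ref{separate} applies, and Proposition \ref{absorb} with $R=2c$ gives a series $H$ with $M\subseteq P(H)$ and $\sigma\notin P(H)$. By (P1), $S\subseteq P(H)$. This completes the induction.

In particular, there are a series $g(x_1,\dots,x_d)$ with $S\subseteq P(g)$ and a multi-index $m$ with $[x^m]e^{\tau g}<0$. We pass to one variable by a Kronecker substitution. Write $|m|:=m_1+\dots+m_d$, choose an integer $B>|m|$, and set
$$w_i:=B^d+B^{i-1},\qquad h(x):=g(x^{w_1},\dots,x^{w_d}).$$
Clearly $P(g)\subseteq P(h)$. Suppose that $n\in\mathbb N_0^d$ and $w\cdot n=w\cdot m$. Since $w\cdot m<(|m|+1)B^d$, we have $|n|\le|m|<B$. Uniqueness of expansions in base $B$ then gives $n=m$. Thus $[x^{w\cdot m}]e^{\tau h}=[x^m]e^{\tau g}<0$.
\end{proof}

\begin{proposition}\label{realize}
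Let $S$ be a closed semigroup, $\varepsilon>0$, and $g_0\succeq0$ a polynomial in one variable with $g_0(0)=0$. There is a series $g$ in one variable with $\|g-g_0\|<\varepsilon$ and $P(g)\cap[0,\infty)=S$.
\end{proposition}

\begin{proof}
If $S=[0,\infty)$, take $g=g_0$. Otherwise, by Proposition \ref{exclude} and continuity in $t$, we can cover $(0,\infty)\setminus S$ by compact intervals $I_1,I_2,\ldots\subseteq(0,\infty)$ with the following property. For each $j$ there are a one-variable series $h_j$ and an integer $m_j\ge1$ such that $S\subseteq P(h_j)$ and $[x^{m_j}]e^{th_j}<0$ for all $t\in I_j$. By (P2) we may assume that $h_j(0)=0$ and $\|h_j\|<2^{-j}\varepsilon$.

Define $g_j(x):=g_{j-1}(x)+h_j(x^{N_j})$, where the positive integers $N_j$ are chosen recursively. We have
$$[x^{m_jN_j}]e^{tg_j}=[x^{m_j}]e^{th_j}+\sum_{k=1}^{m_j}\big([x^{kN_j}]e^{tg_{j-1}}\big)\big([x^{m_j-k}]e^{th_j}\big).$$
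For $t\in I_j$ the coefficients of $e^{tg_{j-1}}$ are dominated by those of $e^{(\max I_j)|g_{j-1}|}$, which are summable. So the sum over $k$ tends to $0$ uniformly on $I_j$ as $N_j\to\infty$. Choose $N_j$ so large that the left side is negative on $I_j$ and, if $j\ge2$, so that $N_j>m_{j-1}N_{j-1}$.

The limit $g:=\lim g_j$ satisfies $\|g-g_0\|<\varepsilon$. It agrees with $g_j$ through degree $m_jN_j$, so $P(g)$ misses every $I_j$. For $s\in S$, each $e^{sg_j}$ is a product of series with nonnegative coefficients, and therefore $e^{sg}\succeq0$.
\end{proof}

\section{Main Results}

We first extend Theorem \ref{BCE} to arbitrary contractions. The inequalities are stated multiplicatively so that no invertibility is needed.

\begin{theorem}\label{main1}
For a contraction $T$ with moments $\Gamma_n$, the following are equivalent.
\begin{itemize}
\item[(i)] $T$ is MID.
\item[(ii)] $E(T)$ contains arbitrarily small and arbitrarily large positive numbers.
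\item[(iii)] The operators $\Gamma_n$ commute, and for all $k\ge1$ and $n\ge0$,
\begin{equation}\label{ineq}
\prod_{\substack{0\le j\le k\\ j\text{ odd}}}\Gamma_{n+j}^{\binom kj}\ \le\prod_{\substack{0\le j\le k\\ j\text{ even}}}\Gamma_{n+j}^{\binom kj}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Plainly (i) implies (ii). Assume (ii), and let $A$ be given by Proposition \ref{interp}. For an integer $k\ge1$, choose $\tau\in E(T)$ with $\tau\ge k$. By the L\"owner--Heinz theorem (the function $u^p$ is operator monotone for $0<p\le1$), $A(s)^k=B_\tau(s)^{k/\tau}$ is nonincreasing in $s$. Proposition \ref{commute} shows that the operators $\Gamma_n=A(n)$, $n\ge1$, commute.

Thus under any of the three conditions the $\Gamma_n$ generate a commutative unital $C^*$-algebra. Positivity in this algebra can be tested on characters $\chi$, and $\chi(\Gamma_n^t)=\chi(\Gamma_n)^t$. It therefore suffices to show, for a scalar sequence $c$ with $c_0=1$ and $0\le c_n\le1$, that the following are equivalent: (a) $c^t$ is completely monotone for all $t>0$; (b) this holds for a sequence of positive $t$ tending to $0$; (c) $c$ satisfies \eqref{ineq}.

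Each of these implies $c_{n+1}\le c_n$ and $c_{n+1}^2\le c_nc_{n+2}$. For (a) and (b) use Hausdorff's theorem and the Cauchy--Schwarz inequality, and for (c) take $k=1,2$. Hence either $c=(1,0,0,\dots)$, which satisfies all three conditions, or all $c_n$ are positive. In the second case (c) says that $\nabla^k\ln c\ge0$ for $k\ge1$. This follows from (b), since $t^{-1}\nabla^kc^t\to\nabla^k\ln c$ as $t\to0$. Finally, (c) implies (a) by Theorem \ref{BCE}, applied to the shift with weights $(c_{n+1}/c_n)^{1/2}$.
\end{proof}

\begin{corollary}
A left invertible contraction $T$ is MID if and only if it is half-centered and its weights $\Lambda_n:=(\Gamma_n^{-1}\Gamma_{n+1})^{1/2}$ form a log completely alternating sequence.
\end{corollary}

\begin{proof}
For commuting invertible moments, \eqref{ineq} says that $\nabla^k\ln\Gamma\ge0$. The case $k=1$ holds because $T$ is a contraction, and $\nabla^{k+1}\ln\Gamma=-2\nabla^k\ln\Lambda$.
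\end{proof}

For $T=W_\alpha$ we have $\Lambda_n=\operatorname{diag}(\alpha_n,\alpha_{n+1},\dots)$, and the corollary reduces to Theorem \ref{BCE}. Integer exponents alone already detect commutativity.

\begin{corollary}\label{integers}
A contraction $T$ is subnormal and half-centered if and only if $E(T)$ contains all positive integers.
\end{corollary}

\begin{proof}
If $E(T)$ contains the positive integers, then $T$ is subnormal. Moreover $B_1^k=B_k$ by \eqref{Bt} and (U), so Proposition \ref{commute} applies to $B_1$. For the converse, apply characters and use that products of completely monotone scalar sequences are completely monotone.
\end{proof}

No bounded set of exponents forces commutativity, even for shifts with $2\times2$ matrix weights.

\begin{example}\label{example}
Let $C\ge1$. We construct a left invertible contraction $T$ with $[0,C]\subseteq E(T)$ that is not half-centered. Put $q:=1/2$, $X:=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $Z:=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. For small $\eta>0$ let
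$$R(w):=I+\eta\big((w-1)X+(w^2-1)Z\big),\qquad V_n:=(2-q^n)^{-1}R(q^n).$$
The $V_n$ are positive and bounded above and below, and $V_0=I$. Let $T$ be the shift on $\ell^2(\mathbb C^2)$ with weights $V_{k+1}^{1/2}V_k^{-1/2}$. It is left invertible, and $\Gamma_n=\bigoplus_kV_k^{-1/2}V_{k+n}V_k^{-1/2}$. The matrices $V_1$ and $V_2$ do not commute, so $T$ is not half-centered.

Take $\eta$ so small that all the functions
$$L_k(w):=\ln\big(R(q^k)^{-1/2}R(w)R(q^k)^{-1/2}\big)$$
are holomorphic and of norm at most $\varepsilon:=1/(4C)$ on $|w|\le8$. They are Hermitian for real $w$. The $k$-th block of $\Gamma_n^t$ is the value at $w=q^{k+n}$ of
\begin{equation}\label{block}
(1-q^k/2)^t\,(1-w/2)^{-t}\,e^{tL_k(w)}.
\end{equation}
Fix $k$ and $0<t\le C$. By Cauchy's estimates, $e^{tL_k(w)}=I+\sum_{j\ge0}D_jw^j$ with $D_j$ Hermitian and $\|D_j\|\le(e^{t\varepsilon}-1)8^{-j}\le2t\varepsilon\,8^{-j}$. The coefficients $a_m>0$ of $(1-w/2)^{-t}$ satisfy $a_m/a_{m+1}=2(m+1)/(m+t)$, whence $a_{m-j}\le4^j\max(1,1/t)\,a_m$. It follows that
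$$\Big\|\sum_{j=0}^ma_{m-j}D_j\Big\|\le4\varepsilon\max(t,1)\,a_m\le a_m.$$
So all Taylor coefficients of \eqref{block} are positive semidefinite. Since each sequence $(q^{mn})_n$ is completely monotone, so is $(\Gamma_n^t)_n$. Taking $t=1$ shows that $T$ is a contraction.

Letting $t\to0$ gives $\nabla^k\ln\Gamma\ge0$ for all $k\ge1$. Nevertheless $T$ is not MID, by Theorem \ref{main1}.
\end{example}

We come to the description of all exponent sets of weighted shifts.

\begin{theorem}\label{main2}
A set $S\subseteq[0,\infty)$ equals $E(W_\alpha)$ for some contractive weighted shift $W_\alpha$ if and only if $S$ is a closed semigroup. Moreover, for each closed semigroup $S$:
\begin{itemize}
\item[(i)] given $q\in(0,1)$, the shift can be chosen so that the Berger measure of $W_{\alpha^t}$ is concentrated on $\{1,q,q^2,\dots\}$ for every $t\in S$;
\item[(ii)] every MID weighted shift is a norm limit of weighted shifts whose exponent set is $S$.
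\end{itemize}
\end{theorem}

\begin{proof}
Necessity was noted in the Introduction. Let $S$ be a closed semigroup and $q\in(0,1)$. Take $g$ from Proposition \ref{realize}, with any choice of $g_0$ and $\varepsilon$, and define
\begin{equation}\label{weights}
\alpha_n^2:=e^{g(q^{n+1})-g(q^n)},\qquad\text{so that}\qquad\gamma_n=e^{g(q^n)-g(1)}.
\end{equation}
Then $\alpha_n\to1$. For $t\ge0$ we have $\gamma_n^t=\int u^n\,d\mu_t(u)$, where
\begin{equation}\label{mut}
\mu_t:=e^{-tg(1)}\sum_{k\ge0}\big([x^k]e^{tg}\big)\,\delta_{q^k}
\end{equation}
is a finite signed measure. A finite signed measure of compact support is determined by its moments. By Berger's theorem, then, $W_{\alpha^t}$ is subnormal if and only if $\mu_t\ge0$, that is, if and only if $t\in S$. If $S\ne\{0\}$, the weights are nondecreasing and $W_\alpha$ is a contraction. If $S=\{0\}$, divide the weights by $\|W_\alpha\|$. This proves sufficiency and (i).

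For (ii), let $W_\beta$ be MID. By scaling we may assume that $\|W_\beta\|=1$, so that $\beta_n$ increases to $1$. By Theorem \ref{BCE} the sequence $-\ln\beta_n^2$ is completely monotone, and it tends to $0$. Hence $-\ln\beta_n^2=\int u^n\,d\nu(u)$ for a finite positive measure $\nu$ on $[0,1)$.

Given $\varepsilon>0$, choose $\rho\in(0,1)$ with $\nu((\rho,1))<\varepsilon$. The functions $u^n$, $n\ge0$, are equicontinuous on $[0,\rho]$. Taking $q$ near $1$ and $K$ large, we can move the mass of $\nu$ in $[0,\rho]$ to nearby points of $\{q,\dots,q^K\}\cap[0,\rho]$. This gives $c_1,\dots,c_K\ge0$ with
$$\Big|\ln\beta_n^2+\sum_{k=1}^Kc_kq^{kn}\Big|<2\varepsilon,\qquad n\ge0.$$
The polynomial $g_0(x):=\sum_kc_kx^k/(1-q^k)$ satisfies $g_0(q^n)-g_0(q^{n+1})=\sum_kc_kq^{kn}$. Apply Proposition \ref{realize} with this $g_0$ and $\varepsilon$, and define $\alpha$ by \eqref{weights}. Then $E(W_\alpha)=S$ and $|\ln\alpha_n^2-\ln\beta_n^2|<4\varepsilon$ for all $n$. Therefore $\|W_\alpha-W_\beta\|\le e^{2\varepsilon}-1$.
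\end{proof}

For instance, $E(W_\alpha)$ can be $\{m+n\sqrt2: m,n\in\mathbb N_0\}$. It can also be $\{0\}\cup F\cup[2,\infty)$ for an arbitrary closed set $F\subseteq[1,2]$, such as a Cantor set. The two theorems together show exactly which exponents need to be tested.

\begin{corollary}
Let $\Theta$ be a nonempty subset of $(0,\infty)$ and let $\tau>0$.
\begin{itemize}
\item[(i)] The inclusion $\Theta\subseteq E(W_\alpha)$ implies subnormality of $W_{\alpha^\tau}$, for all weighted shifts $W_\alpha$, if and only if $\tau$ lies in the smallest closed semigroup containing $\Theta$.
\item[(ii)] The inclusion $\Theta\subseteq E(T)$ implies that $T$ is MID, for all contractions $T$, if and only if $\inf\Theta=0$ and $\sup\Theta=\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) is immediate from Theorem \ref{main2}, and sufficiency in (ii) is Theorem \ref{main1}. If $\inf\Theta=a>0$, a shift with exponent set $\{0\}\cup[a,\infty)$ is a counterexample. If $\Theta$ is bounded, use Example \ref{example}.
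\end{proof}

\section{Convolution powers and moment infinite divisibility}\label{conv}

The set of $t>0$ for which a probability measure has a $t$-th convolution power is known as its J{\o}rgensen set. Together with $0$ it forms a closed semigroup containing $1$; see \cite{AGW,LMM}. Our construction realizes every such semigroup, whether the powers are defined by generating functions, by Fourier transforms or by Laplace transforms.

\begin{corollary}
Let $S$ be a closed semigroup containing $1$, and let $q\in(0,1)$. There is a probability distribution on $\mathbb N_0$, whose generating function $f$ has no zeros in the closed unit disk, such that the following are equivalent for $t>0$:
\begin{itemize}
\item[(i)] $t\in S$;
\item[(ii)] $f^t$ is a probability generating function;
\item[(iii)] $\theta\mapsto f(e^{i\theta})^t$ is the characteristic function of a probability measure on $\mathbb R$;
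\item[(iv)] $s\mapsto f(e^{-s})^t$ is a completely monotone function on $(0,\infty)$;
\item[(v)] the Hankel matrix $\big(f(q^{i+j})^t\big)_{i,j\ge0}$ is positive semidefinite.
\end{itemize}
Here powers are formed with the continuous logarithm of $f$ that vanishes at $1$.
\end{corollary}

\begin{proof}
Take $g$ from Proposition \ref{realize} and put $f:=e^{g-g(1)}$. Then (i) and (ii) are equivalent, and in particular $f$ is a probability generating function. The functions in (iii) and (iv) are the Fourier and Laplace transforms of the finite signed measure $\sum_k([x^k]f^t)\delta_k$. By uniqueness of these transforms, together with Bernstein's theorem in the case of (iv), each condition is equivalent to (ii).

The entries in (v) are the moments of the measure $\mu_t$ in \eqref{mut}, so (ii) implies (v). Conversely, if (v) holds, Hamburger's theorem provides a positive measure with the same moments. These moments are bounded, so the measure is supported in $[-1,1]$. It therefore equals $\mu_t$, which gives (ii).
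\end{proof}

\section{Concluding remarks and open questions}

We end with three problems that the results above leave open.

\begin{itemize}
\item[1.] Is a contraction with unbounded exponent set necessarily half-centered? Theorem \ref{main1} and Corollary \ref{integers} give two cases in which it is. The missing step is to compare the interpolants $B_t$ and $B_\tau$ when $t/\tau$ is irrational and no small exponents are available.

\medskip
\item[2.] If $T=U|T|$ is the polar decomposition, then $U|T|^t$ is another extension of the Schur power $W_{\alpha^t}$ to general operators. Does subnormality of $U|T|^t$ for every $t>0$ force $T$ to be half-centered?

\medskip
\item[3.] The Berger measures in Theorem \ref{main2} are in general countably atomic. Which closed semigroups occur as $E(W_\alpha)$ when the Berger measure of $W_\alpha$ has finitely many atoms?
\end{itemize}

\begin{thebibliography}{BCE3}

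\bibitem[Ag]{Ag} J. Agler, Hypercontractions and subnormality, {\it J. Operator Theory} 13 (1985), 203--217.

\bibitem[AGW]{AGW} S. Albeverio, H. Gottschalk and J.-L. Wu, Partly divisible probability distributions, arXiv:math/0501183.

\bibitem[ASS]{ASS} M.A. Aouichaoui, J. Stochel and J.B. Stochel, Orbit norms, tensor powers, and joint subnormality, arXiv:2612.00488.

\bibitem[AN]{AN} W. Arendt and N. Nikolski, Vector-valued holomorphic functions revisited, {\it Math. Z.} 234 (2000), 777--805.

\bibitem[BD1]{BD1} J. Baslingker and B. Dan, On Hadamard powers of positive semi-definite matrices, arXiv:2201.04443.

\bibitem[BD2]{BD2} J. Baslingker and B. Dan, Partial divisibility of random sets and powers of completely monotone functions, arXiv:2312.02766.

\bibitem[BCE1]{BCE1} C. Benhida, R.E. Curto and G.R. Exner, Moment infinitely divisible weighted shifts, {\it Complex Anal. Oper. Theory} 13 (2019), 241--255.

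\bibitem[BCE2]{BCE2} C. Benhida, R.E. Curto and G.R. Exner, Moment infinite divisibility of weighted shifts: sequence conditions, {\it Complex Anal. Oper. Theory} 16 (2022), paper 5.

\bibitem[BCE3]{BCE3} C. Benhida, R.E. Curto and G.R. Exner, Conditional positive definiteness as a bridge between $k$-hyponormality and $n$-contractivity, arXiv:2012.10962.

\bibitem[BCR]{BCR} C. Berg, J.P.R. Christensen and P. Ressel, {\it Harmonic Analysis on Semigroups}, Springer, New York, 1984.

\bibitem[Con]{Con} J.B. Conway, {\it The Theory of Subnormal Operators}, Amer. Math. Soc., Providence, 1991.

\bibitem[Gi]{Gi} O. Giselsson, Half-centered operators, arXiv:1602.05081.

\bibitem[Go]{Go} S. Goff, Hermitian function matrices which commute with their derivative, {\it Linear Algebra Appl.} 36 (1981), 33--40.

\bibitem[LMM]{LMM} G. Letac, D. Malouche and S. Maurer, The real powers of the convolution of a negative binomial distribution and a Bernoulli distribution, {\it Proc. Amer. Math. Soc.} 130 (2002), 2107--2114.

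\bibitem[Ol]{Ol} M.P. Olson, The selfadjoint operators of a von Neumann algebra form a conditionally complete lattice, {\it Proc. Amer. Math. Soc.} 28 (1971), 537--544.

\bibitem[SzN]{SzN} B. Sz.-Nagy, A moment problem for self-adjoint operators, {\it Acta Math. Acad. Sci. Hungar.} 3 (1952), 285--293.

\end{thebibliography}

\end{document}
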